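\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Monochromatic powers of paths in ordered graphs and tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $q$-edge-coloured tournament on $N$ vertices contains a monochromatic $k$th power of a directed path on $N^{1/q-o(1)}$ vertices. The exponent is best possible for all $q$ and $k$. If there is no monochromatic directed cycle, we obtain the optimal order $\Omega(N^{1/q})$. In particular, the $q$-colour ordered Ramsey number of the $k$th power of a monotone path on $n$ vertices is $\Theta_{q,k}(n^q)$. For two colours this settles a problem of Balko, Cibulka, Kr\'al and Kyn\v{c}l; the best previous bound, due to Gir\~ao, Janzer and Janzer, was $n^{4+o(1)}$. The proofs combine fractional covers with Brouwer's fixed point theorem.
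\end{abstract}

\maketitle

\section{Introduction}

The $k$th power $P_n^k$ of a directed path has vertex set $[n]$ and an edge $i\to j$ whenever $0<j-i\le k$. Let $\vec R_k(n_1,\dots,n_q)$ be the least $N$ such that every $N$-vertex tournament with edges coloured from $[q]$ contains, for some $c$, a copy of $P^k_{n_c}$ in colour $c$. Define $R^<_k(n_1,\dots,n_q)$ in the same way, but for the transitive tournament only. This is the \emph{ordered Ramsey number} of powers of monotone paths. When all $n_c$ equal $n$ we write $\vec R_k(n;q)$ and $R^<_k(n;q)$. Clearly $R_k^<\le \vec R_k$.

For $k=1$ both numbers equal $\prod_c(n_c-1)+1$. In the ordered case this is the Erd\H{o}s--Szekeres lemma \cite{ES}. For tournaments it follows from the Gallai--Roy theorem, as shown by Chv\'atal \cite{Chv} and by Gy\'arf\'as and Lehel \cite{GL}. This paper shows that the same growth rate persists for every fixed $k$.

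\subsection*{Previous results}
For tournaments the problem is nontrivial even with one colour. Yuster \cite{Yus} showed that every $N$-vertex tournament contains the square of a path on $N^{0.295}$ vertices. Gir\~ao \cite{Gir} obtained the correct exponent, $\vec R_k(n;1)=n^{1+o(1)}$. Dragani\'c, Dross, Fox, Gir\~ao, Havet, Kor\'andi, Lochet, Munh\'a Correia, Scott and Sudakov \cite{Ten} then proved $\vec R_k(n;1)\le 2^{O(k)}n$.

With two or more colours the exponent was not known for any $k\ge2$, even in the transitive tournament. Conlon, Fox, Lee and Sudakov \cite{CFLS} asked, in the equivalent language of ordered graphs of bounded bandwidth, whether $R_k^<(n;2)$ is polynomial in $n$. Balko, Cibulka, Kr\'al and Kyn\v{c}l \cite{BCKK} proved that it is, and posed the problem of determining its growth rate. The successive upper bounds on $R^<_k(n;2)$ were as follows.
\begin{center}
\begin{tabular}{ll}
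$O_k(n^{129k})$ & Balko, Cibulka, Kr\'al and Kyn\v{c}l \cite{BCKK}\\
$O(n^{19.5})$ for $k=2$ & Mubayi \cite{Mub}\\
$O_k(n^{4k-2})$ & Gishboliner, Jin and Sudakov \cite{GJS}\\
$n^{4+o(1)}$ & Gir\~ao, Janzer and Janzer \cite{GJJ}
\end{tabular}
\end{center}
With $q$ colours, the argument of \cite{GJJ} gives an exponent of order $q\log q$. For arbitrary coloured tournaments, Fox, He and Wigderson \cite{FHW} proved a quasi-polynomial bound valid for all acyclic digraphs of bounded degree. They also showed that for $q\ge2$ no polynomial bound holds in that generality.

\subsection*{New results}
Our first theorem determines the ordered Ramsey number up to a constant factor, for every power and every number of colours.

\begin{theorem}\label{thm:acyclic}
For every $q$ there is a constant $C_q$ such that the following holds for all positive integers $k,n_1,\dots,n_q$. Every $q$-edge-coloured tournament with at least $2^{C_qk}\,n_1\cdots n_q$ vertices and no monochromatic directed cycle contains, for some $c$, a copy of $P^k_{n_c}$ in colour $c$. In particular,
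\[
R^<_k(n_1,\dots,n_q)\le 2^{C_qk}\,n_1\cdots n_q .
\]
\end{theorem}

Both the power of $n$ and the exponential dependence on $k$ are necessary.

\begin{corollary}\label{cor}
For $q\ge2$ and $n>k$,
\[
\lfloor 2^{k/2}\rfloor\Big\lfloor\frac{n-1}{k}\Big\rfloor^q< R_k^<(n;q)\le 2^{C_qk}n^q .
\]
In particular, $R_k^<(n;2)=\Theta_k(n^2)$.
\end{corollary}

\begin{proof}
The lower bound is a standard product construction. Put $s=\lfloor (n-1)/k\rfloor$. Order $[s]^q$ lexicographically and colour each pair by the first coordinate in which it differs. Monochromatic monotone paths then have at most $s$ vertices. Replace each vertex by an interval of $\lfloor2^{k/2}\rfloor$ vertices, coloured with no monochromatic $K_{k+1}$ \cite{Erd}. A monochromatic $k$th power of a monotone path meets at most $s$ intervals, each in at most $k$ vertices.
\end{proof}

It follows that every $n$-vertex ordered graph of bandwidth $k$ has $q$-colour ordered Ramsey number at most $2^{C_qk}n^q$. Since $P^k_{k+1}$ is a clique, Theorem~\ref{thm:acyclic} also contains the linear bound for a fixed clique versus a path power, which was conjectured by Mubayi and Suk \cite{MS} and proved in \cite{GJS}.

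Our second theorem determines the exponent in arbitrary tournaments. It extends Gir\~ao's theorem \cite{Gir} to any number of colours. Logarithms are to base $2$.

\begin{theorem}\label{thm:general}
For all $q,k$ there is a constant $C$ such that, whenever $m=n_1\cdots n_q\ge4$,
\[
\vec R_k(n_1,\dots,n_q)\le m\cdot 2^{C\sqrt{\log m\,\log\log m}} .
\]
In particular, $\vec R_k(n;q)=n^{q+o(1)}$.
\end{theorem}

We do not know whether the $o(1)$ can be removed for $q\geq 2$. For $q=1$ it can, by \cite{Ten}.

\subsection*{The method}
Seidenberg's proof \cite{Sei} of the Erd\H{o}s--Szekeres lemma gives each vertex a label in a $q$-dimensional grid, recording the longest path of each colour that ends there. Distinct vertices get distinct labels. For powers of paths, such a length belongs to a $k$-tuple and not to a vertex. We nevertheless assign vertices to grid points, with boundedly many vertices at each point.

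At each grid point $z$ we cover almost all vertices, fractionally and with bounded total weight, by sets of two kinds. A set of the first kind can be entered, in some colour $c$, from a single path power of length more than $z_c$. A set of the second kind contains no large clique of colour $c$ that can be entered from a path power of length $z_c$. Sets of opposite kinds, in the same colour and at neighbouring grid points, intersect in a set with no large clique of that colour.

For a fixed vertex, we regard membership in these sets as pushing the coordinate $z_c$ up or down. A topological lemma then finds a place where the vertex is pushed both ways in every colour. By Ramsey's theorem, this can happen to only boundedly many vertices at any one place.

The proofs use only linear programming duality and Brouwer's theorem as black boxes.

\section{A covering lemma}\label{sec:cover}

Fix $q,k\geq1$ and put
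\[
\delta=\frac1{8q},\qquad K=8qk,\qquad M=2^K\delta^{-qK}.
\]
Note that $M=2^{O_q(k)}$. Throughout, $V$ is the vertex set of a $q$-edge-coloured tournament.

\subsection*{Chains}
For a vertex $v$, let $N_c(v)$ be its out-neighbourhood in colour $c$. For a set $Q$, let $N_c(Q)=\bigcap_{v\in Q}N_c(v)$. A \emph{$c$-clique} is a vertex set that induces a transitive tournament with all edges of colour $c$.

A \emph{$c$-chain of length $a$} is a sequence $P=(Q_1,\dots,Q_a)$ of pairwise disjoint $c$-cliques of size $k$ such that $Q_{i+1}\subseteq N_c(Q_i)$ for all $i<a$. It contains a copy of $P^k_{ak}$ in colour $c$. We write $V(P)=\bigcup_i Q_i$ and
\[
D(P)=N_c(Q_a)\setminus V(P).
\]
We allow the empty chain, which has length $0$ and $D(P)=V$.

For $S\subseteq V$, let $r_c(S)$ be the largest $r\geq 1$ for which $S$ contains a $c$-chain $P$ of length $r-1$ and a $c$-clique $R\subseteq D(P)$ of size $K$. If $S$ contains no $c$-clique of size $K$, put $r_c(S)=0$. The number $r_c(S)$ depends only on the subtournament on $S$, and it is nondecreasing in $S$. Moreover, $S$ contains a $c$-chain of length $r_c(S)$. Hence
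\begin{equation}\label{eq:rn}
r_c(V)<n\quad\text{if there is no copy of $P_n^k$ in colour $c$.}
\end{equation}

For $c\in[q]$, $a\in\Z$ and $J\subseteq[q]$, define the following families of subsets of $V$.
\begin{itemize}
\item $\cA_c(a)$ consists of the sets contained in $D(P)$ for some $c$-chain $P$ of length $\max(a,0)$.
\item $\cB_c(a)$ consists of the sets containing no $c$-clique $R$ of size $K$ with $R\in\cA_c(a)$.
\item $\cT_J$ consists of the sets $S$ with $r_c(S)=0$ for all $c\in J$.
\end{itemize}
All these families are closed under taking subsets. Deleting the first clique of a chain can only enlarge $D(P)$, so $\cA_c(a+1)\subseteq\cA_c(a)$. Directly from the definitions,
\begin{equation}\label{eq:boundary}
V\in\cA_c(0)\qquad\text{and}\qquad V\in\cB_c(r_c(V)).
\end{equation}

\begin{lemma}\label{lem:sandwich}
If $a\ge0$ and $S\in\cA_c(a)\cap\cB_c(b)$, then $r_c(S)\le\max(b-a,0)$.
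\end{lemma}

\begin{proof}
Suppose $r=r_c(S)\ge1$, as witnessed by a chain $P$ and a clique $R$ in $S$. Take a $c$-chain $P_0$ of length $a$ with $S\subseteq D(P_0)$. The concatenation $P_0P$ is a $c$-chain of length $a+r-1$, and $R\subseteq D(P_0P)$. So $R\in\cA_c(a+r-1)$. But $R\notin\cA_c(b)$, because $S\in\cB_c(b)$. Hence $a+r-1<b$.
\end{proof}

\subsection*{Fractional covers}
For $X\subseteq V$ and a family $\cF$ of subsets of $V$, let $\tau(X,\cF)$ be the least total weight of a nonnegative weighting of $\cF$ that covers every vertex of $X$ with weight at least $1$. It is $\infty$ if there is no such weighting, and $0$ if $X=\emptyset$. We use three standard facts, for $w>0$.

\begin{enumerate}
\item[(F1)] $\tau(X,\cF)\le w$ if and only if, for every probability measure $\mu$ supported on $X$, some $F\in\cF$ has $\mu(F)\ge1/w$.
\item[(F2)] $\tau(X\cup X',\cF)\le\tau(X,\cF)+\tau(X',\cF)$. If $\cF$ and $\cF'$ are closed under taking subsets, $\tau(X,\cF)\le w$ and $\tau(X',\cF')\le w'$, then $\tau(X\cap X',\cF\cap\cF')\le ww'$.
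\item[(F3)] If $\tau(X,\cF_1\cup\dots\cup\cF_s)\le w$, then $X=X_1\cup\dots\cup X_s$ with $\tau(X_i,\cF_i)\le w$ for all $i$.
\end{enumerate}

Fact (F1) is linear programming duality. For (F2), add the two weightings, or give $F\cap F'$ the product of the weights of $F$ and $F'$. For (F3), assign each weighted set to one family containing it, and let $w_i$ be the total weight assigned to $\cF_i$. For each $v\in X$ there is an $i$ with $w_i>0$ such that the sets assigned to $\cF_i$ cover $v$ with weight at least $w_i/w$. Put $v$ in $X_i$, and scale the weights on $\cF_i$ by $w/w_i$.

\subsection*{The lemma}
Directed cycles enter the argument only through the parameter
\[
e=\begin{cases}1&\text{if there is no monochromatic directed cycle,}\\
\max\{1,\ k\max_c r_c(V)\}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:cover}
Let $J\subseteq[q]$, let $X\subseteq V$ satisfy $\tau(X,\cT_J)\le w$, and let $a_c\in\Z$ for $c\notin J$. Then we can write
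\[
X=E\cup\bigcup_{c\notin J}(A_c\cup B_c),
\]
where $|E|\le eMw$ and, for every $c\notin J$,
\[
\tau\big(A_c,\cA_c(a_c+1)\big)\le Mw,\qquad \tau\big(B_c,\cB_c(a_c)\big)\le Mw .
\]
\end{lemma}

The case $J=[q]$ is allowed, and says that $|X|\le eMw$. The proof combines the neighbourhood argument of Erd\H{o}s and Szekeres with a K\H{o}v\'ari--S\'os--Tur\'an count \cite{KST}. Such counts were also used to extend path powers in \cite{Ten,GJJ}.

\begin{proof}
Let $\cE$ be the family of sets of size at most $e$, and let
\[
\cF=\cE\cup\bigcup_{c\notin J}\big(\cA_c(a_c+1)\cup\cB_c(a_c)\big).
\]
Since $|E|\le e\,\tau(E,\cE)$ for every set $E$, by (F3) it suffices to show $\tau(X,\cF)\le Mw$. We use (F1). Let $\mu$ be a probability measure on $X$, and choose $Y_0\in\cT_J$ with $\mu(Y_0)\ge1/w$.

As long as there are $v_i\in Y_i$ and $c_i\in J$ with $\mu(Y_i\cap N_{c_i}(v_i))\ge\delta\mu(Y_i)$, put $Y_{i+1}=Y_i\cap N_{c_i}(v_i)$. For each $c\in J$, the vertices $v_i$ with $c_i=c$ form a $c$-clique in $Y_0$, so there are fewer than $K$ of them. The process therefore stops at a set $Y$ with $\mu(Y)\ge\delta^{qK}/w$. Let $\nu$ be $\mu$ conditioned on $Y$. It remains to find $F\in\cF$ with $\nu(F)\ge2^{-K}$.

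If some vertex has $\nu$-measure at least $1/2$, take that singleton. Otherwise, since any two distinct vertices span exactly one edge,
\[
\sum_{c\in[q]}\sum_{v\in Y}\nu(v)\,\nu(N_c(v))=\frac12\Big(1-\sum_v\nu(v)^2\Big)\ge\frac14 .
\]
Let $G_c=\{v\in Y:\nu(N_c(v))\ge\delta\}$. The left side is at most $\sum_c(\nu(G_c)+\delta)$, so $\nu(G_c)\ge\delta$ for some colour $c$. As the process stopped, $c\notin J$. If $G_c\in\cB_c(a_c)$, take $F=G_c$; this suffices because $\delta\ge2^{-K}$.

Otherwise there are a $c$-chain $P$ of length $\max(a_c,0)$ and a $c$-clique $R\subseteq G_c\cap D(P)$ of size $K$. Let $d(u)$ be the number of $v\in R$ with $u\in N_c(v)$. Then $\sum_u\nu(u)d(u)\ge\delta K=k$. Since $\binom dk\ge d-k+1$ for every integer $d\ge0$,
\[
\sum_{Q\in\binom Rk}\nu(N_c(Q))=\sum_u\nu(u)\binom{d(u)}k\ge1 .
\]
As $\binom Kk\le 2^{K-1}$, some $Q\in\binom Rk$ has $\nu(N_c(Q))\ge2^{1-K}$. Append $Q$ to $P$. This gives a $c$-chain $P'$ of length $\max(a_c,0)+1\le r_c(V)$, and
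\[
N_c(Q)=D(P')\cup\big(N_c(Q)\cap V(P')\big).
\]
The first set on the right lies in $\cA_c(a_c+1)$. The second has at most $k\,r_c(V)$ vertices, and each of its vertices lies on a directed cycle of colour $c$. So it belongs to $\cE$, in either case of the definition of $e$. One of the two sets has $\nu$-measure at least $2^{-K}$.
\end{proof}

\section{A topological lemma}\label{sec:top}

Let $\Omega\subseteq\R^d$ be nonempty, compact and convex. Open subsets of $\Omega$ are understood in the relative topology. Each is the set on which some continuous function $\Omega\to[0,\infty)$ is positive.

Call $x\in\Omega$ an \emph{equilibrium} of a continuous map $f:\Omega\to\R^d$ if
\[
\langle f(x),y-x\rangle\le0\qquad\text{for all }y\in\Omega .
\]
Equilibria are exactly the fixed points of $x\mapsto\pi(x+f(x))$, where $\pi$ is the nearest-point projection onto $\Omega$. By Brouwer's theorem, an equilibrium always exists.

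We use the following observation twice.
\begin{itemize}
\item[$(*)$] Suppose $\Omega=[s,t]\times\Omega'$ and the first component of $f$ is $\alpha-\beta$, where $\alpha,\beta\ge0$. Suppose $\alpha>0$ on $\{s\}\times\Omega'$ and $\beta>0$ on $\{t\}\times\Omega'$. Then at every equilibrium $x$ we have $\alpha(x)>0$ if and only if $\beta(x)>0$.
\end{itemize}
Indeed, if $\alpha(x)>0=\beta(x)$, then the equilibrium condition forces $x_1=t$, where $\beta$ is positive, a contradiction. The other direction is symmetric.

The next lemma is a variant, in stages, of the Poincar\'e--Miranda theorem and the multidimensional Hex theorem \cite{Gale}.

\begin{lemma}\label{lem:top}
Let $\Omega=\prod_{c=1}^q[s_c,t_c]$. For each $c\in[q]$ let
\[
U_c^0\subseteq\dots\subseteq U_c^q\qquad\text{and}\qquad W_c^0\subseteq\dots\subseteq W_c^q
\]
be open subsets of $\Omega$, where $U_c^0$ contains the face $x_c=s_c$ and $W_c^0$ contains the face $x_c=t_c$. Put
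\[
J_j(x)=\{c: x\in U_c^j\cap W_c^j\}.
\]
Suppose that whenever $j<q$ and $J_j(x)\ne[q]$, there is $c\notin J_j(x)$ with $x\in U_c^{j+1}\cup W_c^{j+1}$. Then $J_q(x)=[q]$ for some $x\in\Omega$.
\end{lemma}

\begin{proof}
We prove the following by induction on $j\le q$. There are continuous functions $\alpha_c,\beta_c\ge0$, positive exactly on $U_c^j$ and $W_c^j$ respectively, such that every equilibrium $x$ of $f=(\alpha_c-\beta_c)_{c\in[q]}$ satisfies $|J_j(x)|\ge j$. The case $j=q$ proves the lemma. For $j=0$, any functions with the right positivity sets will do.

Suppose we have such functions for some $j<q$. Choose continuous $\alpha'_c,\beta'_c\ge0$ that are positive exactly on $U_c^{j+1}$ and $W_c^{j+1}$. For $\eta>0$, the functions $\alpha_c+\eta\alpha'_c$ and $\beta_c+\eta\beta'_c$ are also positive exactly on these sets. Let $f_\eta$ be the map whose components are their differences.

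The set $G=\{x:|J_j(x)|\ge j\}$ is open and contains all equilibria of $f$. For small enough $\eta$ it also contains all equilibria of $f_\eta$. Otherwise, letting $\eta\to0$ and passing to a convergent subsequence, we would obtain an equilibrium of $f$ in the compact set $\Omega\setminus G$.

Fix such an $\eta$, and let $x$ be an equilibrium of $f_\eta$. Then $|J_j(x)|\ge j$. If $J_j(x)=[q]$, then $|J_{j+1}(x)|=q\ge j+1$. Otherwise there is $c\notin J_j(x)$ with $x\in U_c^{j+1}\cup W_c^{j+1}$. By $(*)$, the point $x$ lies in both of these sets. So $J_{j+1}(x)\supseteq J_j(x)\cup\{c\}$ has at least $j+1$ elements.
\end{proof}

\section{Proof of Theorem~\ref{thm:acyclic}}

Suppose there is no monochromatic directed cycle, so that $e=1$. Suppose also that for each $c$ there is no $P^k_{n_c}$ in colour $c$. Write $r_c=r_c(V)$, and let
\[
\Omega=\prod_{c=1}^q[-1,r_c],\qquad Z=\Omega\cap\Z^q .
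\]
By \eqref{eq:rn}, $|Z|=\prod_c(r_c+2)\le2^qn_1\cdots n_q$. Define
\[
w_0=1,\qquad u_j=(4^qw_j^2)^q,\qquad w_{j+1}=w_j+2^qMu_j .
\]
Then $w_{q+1}\le M^{O_q(1)}=2^{O_q(k)}$. So it suffices to prove
\begin{equation}\label{eq:goal}
|V|\le w_{q+1}|Z| .
\end{equation}

\subsection*{Constructing the covers}
For $0\le j\le q+1$, $z\in Z$ and $c\in[q]$, we construct sets $A_c^j(z),B_c^j(z)\subseteq V$, increasing in $j$, such that
\begin{equation}\label{eq:inv}
\tau\big(A_c^j(z),\cA_c(z_c+1)\big)\le w_j,\qquad\tau\big(B_c^j(z),\cB_c(z_c)\big)\le w_j .
\end{equation}
Put $A_c^0(z)=V$ if $z_c=-1$, and $B_c^0(z)=V$ if $z_c=r_c$. All other sets at stage $0$ are empty. Then \eqref{eq:inv} holds for $j=0$ by \eqref{eq:boundary}.

Suppose stage $j\le q$ has been constructed. For $z\in Z$, let $Z(z)=Z\cap(z+\{0,1\}^q)$. For $J\subseteq[q]$, put
\[
X_J^j(z)=\bigcap_{c\in J}\ \bigcup_{y,y'\in Z(z)}\big(A_c^j(y)\cap B_c^j(y')\big),
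\]
with $X^j_\emptyset(z)=V$. If $y,y'\in Z(z)$, then $y_c+1\ge\max(y'_c,0)$. So Lemma~\ref{lem:sandwich} gives
\[
\cA_c(y_c+1)\cap\cB_c(y'_c)\subseteq\cT_{\{c\}} .
\]
There are at most $4^q$ pairs $(y,y')$. By \eqref{eq:inv} and (F2), it follows that $\tau(X_J^j(z),\cT_J)\le u_j$.

Apply Lemma~\ref{lem:cover} to $X_J^j(z)$ with $a_c=z_c$. Call the resulting exceptional set $E_J^j(z)$; it has at most $Mu_j$ vertices. Let $A_c^{j+1}(z)$ be the union of $A_c^j(z)$ with the resulting sets $A_c$, taken over all $J\not\ni c$. Define $B_c^{j+1}(z)$ in the same way. By (F2), \eqref{eq:inv} holds for $j+1$. By construction, for all $z$ and $J$,
\begin{equation}\label{eq:step}
X_J^j(z)\subseteq E_J^j(z)\cup\bigcup_{c\notin J}\big(A_c^{j+1}(z)\cup B_c^{j+1}(z)\big).
\end{equation}

The sets $E_J^j(z)$, for $0\le j\le q$, $J\subseteq[q]$ and $z\in Z$, have total size at most
\[
|Z|\sum_{j=0}^q2^qMu_j\le w_{q+1}|Z|.
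\]
So \eqref{eq:goal} follows once we show that they cover $V$.

\subsection*{Every vertex is exceptional}
Suppose that $v\in V$ lies in no set $E_J^j(z)$. For $z\in Z$ let $O_z=\{x\in\Omega:\|x-z\|_\infty<1\}$. Define the open sets
\[
U_c^j=\bigcup_{z:\ v\in A_c^j(z)}O_z,\qquad W_c^j=\bigcup_{z:\ v\in B_c^j(z)}O_z ,
\]
and define $J_j(x)$ as in Lemma~\ref{lem:top}. Every $x\in\Omega$ lies in $O_{\lfloor x\rfloor}$, where the floor is taken coordinatewise. Hence $U_c^0$ contains the face $x_c=-1$, and $W_c^0$ contains the face $x_c=r_c$.

Let $x\in\Omega$ and $j\le q$, and put $z=\lfloor x\rfloor$ and $J=J_j(x)$. Every $y\in Z$ with $x\in O_y$ belongs to $Z(z)$. Therefore $v\in X_J^j(z)$. By \eqref{eq:step}, there is a colour $c\notin J$ with $v\in A_c^{j+1}(z)\cup B_c^{j+1}(z)$, and so $x\in U_c^{j+1}\cup W_c^{j+1}$.

For $j<q$, this verifies the hypothesis of Lemma~\ref{lem:top}. For $j=q$, it shows that $J_q(x)\ne[q]$ for every $x$, contradicting the conclusion of that lemma. This proves \eqref{eq:goal} and Theorem~\ref{thm:acyclic}. \qed

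\section{Proof of Theorem~\ref{thm:general}}

When monochromatic cycles are present, the exceptional sets in Lemma~\ref{lem:cover} can be as large as a whole chain. We therefore use a coarser grid to pass to a subtournament with much shorter chains, and then iterate. We cannot prescribe how much each colour is shortened, so the shape of the grid becomes part of the fixed point problem.

For $S\subseteq V$, write
\[
I(S)=\{c:r_c(S)\ge1\},\qquad \Pi(S)=\prod_{c\in I(S)}r_c(S),
\]
where the empty product is $1$. Both are nondecreasing in $S$. Put $C_0=2k\cdot4^q\cdot36^{2q^2}M^{2q}$.

\begin{lemma}\label{lem:zoom}
Let $h\ge1$ be an integer and let $L=C_0h^q2^h$. If $|V|\ge L\,\Pi(V)$, then there is $S\subseteq V$ with
\[
|S|\ge\frac{|V|}L\qquad\text{and}\qquad\prod_{c\in I(V)}r_c(S)\le16^q\,2^{-h}\,\Pi(V).
\]
\end{lemma}

\begin{proof}
Write $I=I(V)$, $J=[q]\setminus I$ and $r_c=r_c(V)$. Then $V\in\cT_J$ and $e\le k\,\Pi(V)$. If $I$ were empty, we would have $e=1$, and Lemma~\ref{lem:cover} would give $|V|\le M<L$. So $I\ne\emptyset$. Let
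\[
\Omega=[0,1]^I\times\Big\{\theta\in[0,\infty)^I:\sum_{c\in I}\theta_c=h\Big\}.
\]

\emph{Sites.} A \emph{site} is a pair $\sigma=(y,g)$, where $g\in\Z_{\ge0}^I$ satisfies $\sum_cg_c\le h$, and $y_c\in[0,1]\cap2^{-g_c}\Z$ for all $c\in I$. The number $s$ of sites satisfies
\[
s\le(h+1)^q2^{h+q}\le4^qh^q2^h.
\]
To a site $\sigma=(y,g)$ we attach the open set
\[
O_\sigma=\big\{(x,\theta)\in\Omega:\ |\theta_c-g_c|<1\text{ and }|x_c-y_c|<2^{1-g_c}\text{ for all }c\in I\big\}.
\]
These sets have two properties.
\begin{enumerate}
\item[(i)] Every $(x,\theta)\in\Omega$ lies in some $O_{(y,g)}$. For a given $c$, we can take $y_c=0$ if $x_c=0$ or $\theta_c=0$, and we can take $y_c=1$ if $x_c=1$.
\item[(ii)] Each $O_\sigma$ meets $O_{\sigma'}$ for at most $36^q$ sites $\sigma'$.
\end{enumerate}
For (i), take $g=\lfloor\theta\rfloor$ and round each $x_c$ down to a multiple of $2^{-g_c}$. If $\theta_c=0$, then $g_c=0$ and both values $y_c\in\{0,1\}$ are admissible. For (ii), suppose $O_{(y,g)}$ meets $O_{(y',g')}$. Then $|g_c-g'_c|\le1$ and $|y_c-y'_c|<6\cdot2^{-g'_c}$. This leaves at most $3\cdot12$ choices for each pair $(g'_c,y'_c)$.

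\emph{Covers.} For each site $\sigma=(y,g)$ and each $c\in I$, put
\[
a_c(\sigma)=\lceil y_c(r_c+1)\rceil-1\in\{-1,0,\dots,r_c\}.
\]
Lemma~\ref{lem:cover}, with $X=V$ and $w=1$, gives $V=E(\sigma)\cup\bigcup_{c\in I}(A_c(\sigma)\cup B_c(\sigma))$, where $|E(\sigma)|\le eM$ and
\begin{equation}\label{eq:sites}
\tau\big(A_c(\sigma),\cA_c(a_c(\sigma)+1)\big)\le M,\qquad\tau\big(B_c(\sigma),\cB_c(a_c(\sigma))\big)\le M .
\end{equation}
Replace $A_c(\sigma)$ by $V$ if $y_c=0$, and replace $B_c(\sigma)$ by $V$ if $y_c=1$. By \eqref{eq:boundary}, this preserves \eqref{eq:sites}. The sets $E(\sigma)$ together contain at most $skM\,\Pi(V)\le|V|/2$ vertices.

\emph{Locating a vertex.} Fix a vertex $v$ outside all the sets $E(\sigma)$. For $c\in I$, let
\[
U_c=\bigcup_{\sigma:\ v\in A_c(\sigma)}O_\sigma,\qquad W_c=\bigcup_{\sigma:\ v\in B_c(\sigma)}O_\sigma .
\]
By (i), these $2|I|$ sets cover $\Omega$. Also by (i), $U_c$ contains all points with $x_c=0$ or $\theta_c=0$, and $W_c$ contains all points with $x_c=1$. Take continuous $\alpha_c,\beta_c\ge0$ that are positive exactly on $U_c$ and $W_c$. Let $(x,\theta)$ be an equilibrium of the map whose $x_c$-component is $\alpha_c-\beta_c$ and whose $\theta_c$-component is $\gamma_c=\alpha_c+\beta_c$.

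At this point $\gamma_{c'}>0$ for some $c'$, because the sets cover $\Omega$. Suppose that $\gamma_c=0$ for some $c$. Then $\theta_c>0$. Decreasing $\theta_c$ and increasing $\theta_{c'}$ by the same small amount gives a point of $\Omega$ that violates the equilibrium condition. So $\gamma_c>0$ for all $c\in I$, and $(*)$ shows that $(x,\theta)\in U_c\cap W_c$ for all $c\in I$.

Thus there is a tuple of sites $(\sigma_c,\sigma'_c)_{c\in I}$, whose open sets have a common point, such that
\begin{equation}\label{eq:X}
v\in\bigcap_{c\in I}\big(A_c(\sigma_c)\cap B_c(\sigma'_c)\big).
\end{equation}

\emph{Choosing $S$.} By (ii), there are at most $36^{2q^2}s$ tuples whose open sets have a common point. So for one of them, the intersection $X$ in \eqref{eq:X} has at least $|V|/(2\cdot36^{2q^2}s)$ vertices. Apply (F2) to \eqref{eq:sites}, and then apply (F1) to the uniform measure on $X$. This gives $S\subseteq X$ with $|S|\ge|X|/M^{2q}\ge|V|/L$ and
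\[
S\in\cA_c(a_c(\sigma_c)+1)\cap\cB_c(a_c(\sigma'_c))\qquad\text{for all }c\in I .
\]
Let $(x,\theta)$ be a common point of the open sets of this tuple. Fix $c\in I$, and write $\sigma_c=(y,g)$ and $\sigma'_c=(y',g')$. Since $g_c,g'_c>\theta_c-1$, we have $|y_c-y'_c|<2^{3-\theta_c}$. By Lemma~\ref{lem:sandwich},
\[
r_c(S)\le\max\{a_c(\sigma'_c)-a_c(\sigma_c)-1,\ 0\}\le|y'_c-y_c|\,(r_c+1)\le2^{4-\theta_c}r_c .
\]
Multiplying over $c\in I$ and using $\sum_c\theta_c=h$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $N=|V|\ge4$, and suppose that for each $c$ there is no $P^k_{n_c}$ in colour $c$. By \eqref{eq:rn}, $\Pi(V)\le m$. Put
\[
h=\big\lceil\sqrt{\log N\log\log N}\,\big\rceil,\qquad L=C_0h^q2^h,\qquad \rho(S)=\frac{|S|}{\Pi(S)} .
\]
Start with $V_0=V$. While $\rho(V_i)\ge L$, apply Lemma~\ref{lem:zoom} to the subtournament on $V_i$. Let $V_{i+1}$ be a subset of the resulting set of size exactly $\lceil|V_i|/L\rceil$. Then $1\le|V_{i+1}|\le2|V_i|/L\le2^{-h}|V_i|$, so there are at most $(\log N)/h$ steps.

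At every step $\rho(V_i)\le L\,\rho(V_{i+1})$, because $\Pi(V_{i+1})\le\Pi(V_i)$. At all but at most $q$ steps we have $I(V_{i+1})=I(V_i)$. At such a step the lemma gives $\Pi(V_{i+1})\le16^q2^{-h}\Pi(V_i)$, and hence
\[
\rho(V_i)\le16^qC_0h^q\,\rho(V_{i+1}).
\]
The final set has $\rho<L$. Therefore
\[
\frac Nm\le\rho(V)\le L^{q+1}\big(16^qC_0h^q\big)^{(\log N)/h}=2^{O_{q,k}(\sqrt{\log N\log\log N})} .
\]
This first gives $N=O_{q,k}(m^2)$. Substituting that back yields $N\le m\cdot2^{O_{q,k}(\sqrt{\log m\log\log m})}$, which is the stated bound. Together with $\vec R_k(n;q)\ge \vec R_1(n;q)>(n-1)^q$, it shows that $\vec R_k(n;q)=n^{q+o(1)}$.
\end{proof}

\end{document}
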